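\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{h_{\mathrm{top}}}
\newcommand{\FHh}{h_{\mathrm{FH}}}
\newcommand{\dd}{\mathbf{d}}

\title[Comparing weighted topological entropies by counting]
{A counting proof of the inequality between two weighted topological entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukamoto recently showed that, for an equivariant continuous map between
dynamical systems, the Feng--Huang weighted entropy of an arbitrary subset
never exceeds its covering weighted entropy.
We give a short proof of this theorem directly from the definitions.
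It uses one application of the pigeonhole principle and maximal separated sets.
Frostman's lemma, linear programming, measures and Shannon entropy
are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

Weighted topological entropy is a dynamical counterpart of the Hausdorff
dimension of the self-affine carpets of Bedford \cite{Bedford} and
McMullen \cite{McMullen}. It has two definitions.
The first is due to Feng and Huang \cite{FH} and is modeled on Bowen's entropy
of noncompact sets \cite{Bowen}.
The second is due to Tsukamoto \cite{T23} and has its roots in work of
Barral and Feng \cite{BF}.
The purpose of this paper is to give a simple proof of the inequality between
them that was found in \cite{T26}.
We start with the definitions, in the notation of that paper.

Let $(X,\dd)$ and $(Y,\dd')$ be compact metric spaces with continuous maps
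$T\colon X\to X$ and $S\colon Y\to Y$; we call $(X,T)$ and $(Y,S)$
\textbf{dynamical systems}.
Let $\pi\colon X\to Y$ be continuous and equivariant
($\pi\circ T=S\circ\pi$), and let $0\leq w\leq 1$.
For $n\geq 1$ put
\begin{gather*}
\dd_n(x,x')=\max_{0\leq i<n}\dd(T^ix,T^ix'),\qquad
\dd'_n(y,y')=\max_{0\leq i<n}\dd'(S^iy,S^iy'),
\end{gather*}
and put $\dd_0=0$.
The \textbf{$w$-weighted Bowen ball} of length $n$ and radius $\varepsilon$
around $x\in X$ is
\[
B^w_n(x,\varepsilon)=\left\{x'\in X \,\middle|\,
\dd_{\lceil wn\rceil}(x,x')<\varepsilon,\
\dd'_n(\pi(x),\pi(x'))<\varepsilon\right\}.
\]

Let $\Omega\subset X$ be nonempty. For $s\geq0$ and $N\geq 1$ put
\[
\Lambda^{w,s}_{N,\varepsilon}(\Omega)
=\inf\left\{\sum_i e^{-sn_i}\,\middle|\,
\Omega\subset\bigcup_i B^w_{n_i}(x_i,\varepsilon),\
x_i\in X,\ n_i\geq N\right\},
\]
where the covers are finite or countable.
Let $\FHh^w(\Omega,T,\varepsilon)$ be the value of $s$ at which
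$\lim_{N\to\infty}\Lambda^{w,s}_{N,\varepsilon}(\Omega)$ jumps from $\infty$
to $0$.
The \textbf{Feng--Huang weighted entropy} of $\Omega$ is
\[
\FHh^w(\Omega,T)=\lim_{\varepsilon\to0}\FHh^w(\Omega,T,\varepsilon).
\]

For $E\subset X$, write $\#(E,\dd_n,\varepsilon)$ for the least number of open
subsets of $X$ of $\dd_n$-diameter less than $\varepsilon$ needed to cover $E$.
Put
\begin{equation}\label{eq: two-step}
\#^w(\Omega,n,\varepsilon)
=\inf\sum_{j=1}^{\ell}
\left(\#\left(\Omega\cap\pi^{-1}(V_j),\dd_n,\varepsilon\right)\right)^w ,
\end{equation}
where $\{V_1,\dots,V_\ell\}$ ranges over the finite covers of $\pi(\Omega)$ by
open subsets of $Y$ of $\dd'_n$-diameter less than $\varepsilon$, and $0^w$ is
read as $0$ even if $w=0$.
The \textbf{covering weighted entropy} of $\Omega$ is
\[
\h^w(\Omega,T)=\lim_{\varepsilon\to0}\,\limsup_{n\to\infty}
\frac{\log\#^w(\Omega,n,\varepsilon)}{n}.
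\]
Both entropies of the empty set are $-\infty$ by convention.

The variational principles of \cite{FH} and \cite{T23} imply that
$\FHh^w(X,T)=\h^w(X,T)$.
For subsets, equality can fail, but the following holds.

\begin{theorem}[Tsukamoto {\cite[Theorem 1.1]{T26}}]\label{theorem: main}
For any equivariant continuous map $\pi\colon(X,T)\to(Y,S)$ between dynamical
systems, any weight $0\leq w\leq1$ and any subset $\Omega\subset X$,
\[
\FHh^w(\Omega,T)\leq\h^w(\Omega,T).
\]
\end{theorem}

We prove the theorem in this generality.
In particular, $\Omega$ may be non-invariant and nonclosed, and the systems may
have infinite entropy.
Non-invariant sets are needed for the application to relative variational
principles in \cite[\S1.2]{T26}.
See also Wang \cite{Wang} for further differences between the two entropies
on such sets.

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{theorem: main} known to us is the
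original one \cite[\S3]{T26}.
It bounds $\#^w$ from below.
Feng and Huang's comparison of ordinary and fractional covers
\cite[Proposition 3.5]{FH} is combined with linear programming duality to
produce finitely supported Frostman measures.
Families of partitions with controlled boundaries are then constructed.
A good time is selected by a ``scale-descent inequality'' for the Shannon
entropies of these partitions, and finally the entropies are compared
with $\#^w$.

We argue in the opposite direction and write down a cover of $\Omega$ by
weighted Bowen balls.
One idea is taken from the original proof: to descend through the times
$n,\lceil wn\rceil,\lceil w\lceil wn\rceil\rceil,\dots$ and find a good one by
telescoping \cite[\S3.1]{T26}.
We apply it at each point to local covering numbers.
A pointwise comparison of fiber sizes at the times $n$ and $wn$ goes back to
McMullen's upper bound for the dimension of carpets \cite{McMullen}.
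It also appears in Kenyon--Peres \cite{KP} and in the separate proof for
$\Omega=X$ in \cite[\S2]{T26}.
Those arguments use a measure or a flow on a symbolic space.
Passing from a packing to a cover by means of a maximal separated set is, of
course, classical.

We add two observations.
First, since $t\mapsto t^w$ is subadditive, $\#^w$ itself controls packings
(Lemma \ref{lemma: packing}), so no measure is needed.
Second, the pigeonhole argument that selects the time can select the radius as
well (Lemma \ref{lemma: selection}), so no partitions or boundary estimates
are needed.
The proof in \S\ref{section: proof} invokes no result from the literature.
The short example in \S\ref{section: example} is only illustrative.

\subsection{Use of generative AI}
The proof and the text of this paper were produced by an AI system.

\section{Proof of Theorem \ref{theorem: main}}\label{section: proof}

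We first describe the idea.
Suppose that $Y$ is a subshift, and let $t_n(y)$ be the $\dd_n$-covering number
of the part of $\Omega$ lying over the $n$-cylinder of $y$.
Then $\#^w$ is essentially the sum of $t_n^w$ over the $n$-cylinders.
On the other hand, the part of $\Omega$ over the $n$-cylinder of $y$ can be
covered by $t_{\lceil wn\rceil}(y)$ weighted Bowen balls of length $n$.
So we should cover it at a time $n$ for which $t_{\lceil wn\rceil}(y)$ is not
much larger than $t_n(y)^w$.
Such times exist because $\frac1n\log t_n(y)$ is bounded.
In a general space we use balls in place of cylinders.
Turning a packing into a cover then triples the radius, and we allow for this
by tripling the radius whenever we pass from $n$ to $\lceil wn\rceil$.

We now fix notation for \S\ref{subsection: packing} and
\S\ref{subsection: selection}.
Let $0<w\leq1$ and $\varepsilon>0$, and let $\Omega\subset X$ be nonempty.
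For $y\in Y$, $n\geq1$ and $r>0$ define
\[
\Omega_n(y,r)=\{x\in\Omega\mid \dd'_n(\pi(x),y)<r\},\qquad
t_n(y,r)=\#\left(\Omega_n(y,r),\dd_n,\varepsilon\right).
\]
Note that the radius $r$ in $Y$ varies, while the mesh $\varepsilon$ in $X$
stays fixed.

Set $C=\log\#(X,\dd_1,\varepsilon)$, and cover $X$ by $e^C$ open sets $U_j$ of
$\dd$-diameter less than $\varepsilon$.
The $e^{Cn}$ open sets $\bigcap_{i=0}^{n-1}T^{-i}U_{j_i}$ cover $X$ and have
$\dd_n$-diameter less than $\varepsilon$. Hence
\begin{equation}\label{eq: a priori}
1\leq t_n(y,r)\leq e^{Cn}\qquad(y\in\pi(\Omega),\ n\geq 1,\ r>0).
\end{equation}

\subsection{Packing inequality}\label{subsection: packing}

A set $P\subset Y$ is called \textbf{$(n,r)$-separated} if
$\dd'_n(y,y')\geq r$ for all distinct $y,y'\in P$.
Such a set is finite, because $(Y,\dd'_n)$ is compact.

\begin{lemma}\label{lemma: packing}
If $0<r\leq\varepsilon$ and $P\subset Y$ is $(n,3r)$-separated, then
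\[
\sum_{y\in P}t_n(y,r)^w\leq\#^w(\Omega,n,r).
\]
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_\ell$ be open sets of $\dd'_n$-diameter less than $r$ that
cover $\pi(\Omega)$, and set $c_j=\#(\Omega\cap\pi^{-1}(V_j),\dd_n,r)$.
For $y\in P$, let $J(y)$ be the set of $j$ such that $V_j$ meets the open
$\dd'_n$-ball of radius $r$ around $y$.
If $j\in J(y)\cap J(y')$ then $\dd'_n(y,y')<3r$, so the sets $J(y)$ are pairwise
disjoint.
The sets $\Omega\cap\pi^{-1}(V_j)$ with $j\in J(y)$ cover $\Omega_n(y,r)$.
Since $r\leq\varepsilon$ and $0<w\leq1$, it follows that
\[
t_n(y,r)^w\leq\Bigl(\sum_{j\in J(y)}c_j\Bigr)^w\leq\sum_{j\in J(y)}c_j^w.
\]
Sum over $y\in P$ and take the infimum over the covers.
\end{proof}

\subsection{Selecting a time and a radius}\label{subsection: selection}

Given positive integers $K$ and $n_0$, define times
$n_0\geq n_1\geq\dots\geq n_K\geq1$ and radii $r_0<r_1<\dots<r_K=\varepsilon$ by
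\begin{equation}\label{eq: scales}
n_{k+1}=\lceil wn_k\rceil,\qquad r_k=3^{k-K}\varepsilon.
\end{equation}

\begin{lemma}\label{lemma: selection}
For every $y\in\pi(\Omega)$ there is $k\in\{0,\dots,K-1\}$ such that
\begin{equation}\label{eq: good}
t_{n_{k+1}}(y,r_{k+1})\leq e^{C+Cn_k/K}\,t_{n_k}(y,r_k)^w.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: a priori}, the numbers $\beta_k=\frac1{n_k}\log t_{n_k}(y,r_k)$
$(0\leq k\leq K)$ lie in $[0,C]$.
So $\beta_{k+1}\leq\beta_k+C/K$ for some $k<K$.
Since $n_{k+1}\leq wn_k+1$,
\[
n_{k+1}\beta_{k+1}\leq C+wn_k\beta_{k+1}
\leq C+\frac{Cn_k}{K}+wn_k\beta_k.
\]
Exponentiating gives \eqref{eq: good}.
\end{proof}

\subsection{Completion of the proof}

We may assume that $\Omega\neq\emptyset$ and $\h^w(\Omega,T)<\infty$.
Fix $s>\h^w(\Omega,T)$ and $\varepsilon>0$. It is enough to show that
\begin{equation}\label{eq: goal}
\FHh^w(\Omega,T,2\varepsilon)\leq s.
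\end{equation}
The number $\#^w(\Omega,n,r)$ can only grow as $r$ decreases.
Therefore, for each fixed $r>0$,
\begin{equation}\label{eq: growth}
\#^w(\Omega,n,r)\leq e^{sn}\qquad\text{for all sufficiently large }n.
\end{equation}

If $w=0$, the sum in \eqref{eq: two-step} counts the $V_j$ that meet
$\pi(\Omega)$, and for each of them $\pi^{-1}(V_j)$ lies in a single ball
$B^0_n(x,2\varepsilon)$.
Thus
$\Lambda^{0,s}_{n,2\varepsilon}(\Omega)\leq e^{-sn}\#^0(\Omega,n,\varepsilon)\leq1$
for large $n$, and \eqref{eq: goal} follows.
From now on let $0<w\leq1$.

\medskip
\noindent\textbf{Step 1. Choosing the parameters.}
Fix $K\geq1$. This determines the radii $r_0,\dots,r_K$ in \eqref{eq: scales}.
Let $N\geq 1$ be arbitrary.
Since $n_k\geq w^Kn_0$, by \eqref{eq: growth} we can take $n_0$ so large that
\begin{equation}\label{eq: parameters}
n_k\geq N,\qquad \#^w(\Omega,n_k,r_k)\leq e^{sn_k}\qquad(0\leq k<K).
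\end{equation}

\medskip
\noindent\textbf{Step 2. Constructing the cover.}
For $0\leq k<K$, let $G_k$ be the set of $y\in\pi(\Omega)$ that satisfy
\eqref{eq: good}, and let $P_k$ be a maximal $(n_k,3r_k)$-separated subset
of $G_k$.
By maximality, every point of $G_k$ is at $\dd'_{n_k}$-distance less than
$3r_k=r_{k+1}$ from some point of $P_k$.
The sets $G_k$ cover $\pi(\Omega)$ by Lemma \ref{lemma: selection}, so
\begin{equation}\label{eq: cover}
\Omega=\bigcup_{k=0}^{K-1}\bigcup_{y\in P_k}\Omega_{n_k}(y,r_{k+1}).
\end{equation}

Let $y\in P_k$. As $n_{k+1}\leq n_k$, we have
$\Omega_{n_k}(y,r_{k+1})\subset\Omega_{n_{k+1}}(y,r_{k+1})$.
Hence $\Omega_{n_k}(y,r_{k+1})$ is a union of at most $t_{n_{k+1}}(y,r_{k+1})$
nonempty subsets of $\dd_{n_{k+1}}$-diameter less than $\varepsilon$.
Two points $x,x'$ of the same subset satisfy
\[
\dd_{\lceil wn_k\rceil}(x,x')<\varepsilon,\qquad
\dd'_{n_k}(\pi(x),\pi(x'))<2r_{k+1}\leq2\varepsilon.
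\]
Thus $\Omega_{n_k}(y,r_{k+1})$ is covered by at most $t_{n_{k+1}}(y,r_{k+1})$
weighted Bowen balls of length $n_k$ and radius $2\varepsilon$.
By \eqref{eq: cover}, all these balls together cover $\Omega$.

\medskip
\noindent\textbf{Step 3. Counting the balls.}
By \eqref{eq: good}, Lemma \ref{lemma: packing} and \eqref{eq: parameters},
the number of balls arising from $P_k$ is at most
\[
\sum_{y\in P_k}t_{n_{k+1}}(y,r_{k+1})
\leq e^{C+Cn_k/K}\sum_{y\in P_k}t_{n_k}(y,r_k)^w
\leq e^{C}e^{(s+C/K)n_k}.
\]
They have length $n_k\geq N$.
Multiplying by $e^{-(s+C/K)n_k}$ and summing over $k$, we get
\[
\Lambda^{w,\,s+C/K}_{N,2\varepsilon}(\Omega)\leq Ke^C.
\]
The right-hand side does not depend on $N$, so
$\FHh^w(\Omega,T,2\varepsilon)\leq s+C/K$.
The constant $C$ does not depend on $K$, so letting $K\to\infty$ gives
\eqref{eq: goal}.
Theorem \ref{theorem: main} is proved. \qed

\begin{remark}
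In \eqref{eq: parameters} we need the bound on $\#^w$ at all of the times
$n_0,\dots,n_{K-1}$.
This is where the upper limit in the definition of $\h^w(\Omega,T)$ is used.
With a lower limit in its place, the theorem is false \cite[\S4]{T26}.
\end{remark}

\section{Example}\label{section: example}

The cover built above mixes balls of several lengths.
The following example shows that this cannot be avoided, even for $\Omega=X$.
It is a symbolic form of the well-known gap between the Hausdorff and Minkowski
dimensions of a carpet \cite{Bedford,McMullen}.

Let $w=1/2$, and consider the full shifts $X=\{0,1,2,3,4\}^{\mathbb N}$ and
$Y=\{0,1\}^{\mathbb N}$.
Two sequences that first differ in the coordinate $i\geq 1$ are given the
distance $2^{-i}$.
Let $\pi$ replace each nonzero symbol by $1$.

Over a word of $Y$ containing $j$ ones there lie $4^j$ words of $X$.
If $2^{-p}<\varepsilon$, covering both spaces by cylinders of length $n+p$
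therefore gives
\[
\#^{1/2}(X,n,\varepsilon)\leq\sum_{j=0}^{n+p}\binom{n+p}{j}2^j=3^{n+p}.
\]
So $\FHh^{1/2}(X,T)\leq\h^{1/2}(X,T)\leq\log3$.

On the other hand, a weighted Bowen ball of length $n$ and radius at most $1/2$
prescribes the first $\lceil n/2\rceil$ symbols of $x$ and the first $n$ symbols
of $\pi(x)$.
A cover of $X$ by such balls, all of the same length $n$, thus has at least
\[
5^{\lceil n/2\rceil}\,2^{\,n-\lceil n/2\rceil}\geq\bigl(\sqrt{10}\bigr)^{n}
\]
members.
Since $\sqrt{10}>3$, covers of a single length cannot give the bound $\log 3$.

\end{document}
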